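\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\def\g{\mathfrak{g}}
\def\fa{\mathfrak{a}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\ot{\otimes}
\def\la{\lambda}
\def\al{\alpha}
\def\se{\mathsf{e}}
\def\tr{\operatorname{tr}}
\def\ad{\operatorname{ad}}
\def\Ad{\operatorname{Ad}}
\def\End{\operatorname{End}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Solvability of the Knizhnik--Zamolodchikov Equation\\ by Abelian Integrals and Theta Formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the simple Lie algebras and the complex levels $k$ for which the Knizhnik--Zamolodchikov (KZ) equations can be solved by abelian integrals. The condition is that the root lattice be integral for the invariant form divided by $k+h^\vee$. If the lattice is odd, the Lie algebra is $so_{2r+1}$, and the solutions with spin representations come from products of $r$ hyperelliptic determinants. The case $r=1$ is Smirnov's theta formula. If the lattice is not integral, abelian integrals give only an exponentially small part of the solutions. At level zero we prove that the solutions found by Nakayashiki for $sl_N$ are the only ones algebraic in periods. For $sp_{2r}$, $r\ge2$, abelian integrals give no singlet solution with six or more vector representations.
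\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

In \cite{S} F.~Smirnov expressed the singlet solutions of the $sl_2$ KZ equation at level zero by theta constants of a hyperelliptic curve. In \cite{Na} A.~Nakayashiki found determinant and theta formulae for $sl_N$ on the curve $y^N=\prod(x-z_i)$. For $N\ge3$ these give only a part of the solutions. He asked how to construct the missing ones, and whether other Lie algebras have solutions related to algebraic curves. The purpose of this paper is to find out, for all simple Lie algebras and all levels, how far curves and abelian varieties can solve the KZ equation.

Let $\g$ be a simple Lie algebra with dual Coxeter number $h^\vee$, and let $V_1,\dots,V_n$ be finite dimensional $\g$-modules. The KZ equation of level $k$ for a function $F$ with values in $V_1\ot\cdots\ot V_n$ is
\begin{equation}\label{KZ}
\kappa\frac{\partial F}{\partial z_i}=\sum_{j\ne i}\frac{\Omega_{ij}}{z_i-z_j}F,\qquad \kappa=k+h^\vee\neq0 .
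\end{equation}

Hypergeometric solutions of (\ref{KZ}) were constructed in \cite{SV}. For rational $\kappa$ the whole equation is of geometric origin \cite{Lo,BFM}. The dimension of the integrals in these works grows with $n$. What is special about Smirnov's formula is that one-dimensional integrals suffice. For $sl_2$ this reduction was analysed in \cite{NPT}. The completeness of Smirnov type solutions was proved in \cite{T} for the difference equation. For the differential equation, the solutions at $\kappa=\pm2$ were identified with primitive exterior powers of the first homology of the curve in \cite[Section 12]{BFM} and \cite{BMV}.

Let us describe the results. Theorem~\ref{main} says that the equations for $(\g,\kappa)$ are solvable by abelian integrals exactly when the root lattice is integral for the form $\kappa^{-1}(\ ,\ )$. In every other case almost no solution is of this kind, even if arbitrary families of abelian varieties, algebraic operations and quadratures are allowed.

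The criterion shows that the natural extension of Smirnov's formula is not to $sl_N$ at level zero but to $so_{2r+1}$ at $\kappa=1$. There every irreducible symplectic local system on the family of hyperelliptic curves occurs as a KZ system (Theorem~\ref{spin}). The underlying degeneration of the quantum group of type $B_r$ to type $A_1^r$, with a symmetry of type $C_r$, was studied by Lentner and by Flandoli and Lentner in connection with symplectic fermions \cite{FL}.

At level zero we obtain results for fixed $n$. The missing solutions for $sl_N$ have no formula in theta constants (Theorem~\ref{slN}). For $sp_{2r}$, $r\geq 2$, there is no Smirnov type solution at all (Theorem~\ref{sp}).

That a local system fails to come from abelian varieties is usually shown by Hodge theory; see \cite{BL}. Our main obstruction is more elementary. A unipotent local monodromy $T$ of a family of abelian varieties satisfies $(T-1)^2=0$. Hence $(\Ad T-1)^3=0$ on the Lie algebra of the monodromy group. We show by one trace computation, on at most six strands and with two lowering operators, that this fails whenever the root lattice is not integral and $\kappa$ is rational. The Zariski closure of the monodromy need not be known.

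The paper is arranged as follows. The criterion is stated in section 1, the theta formula in section 2, and the results at level zero in section 3. Section 4 proves the theta formula and the positive half of the criterion. The negative half is proved in section 5, and the level zero results in section 6. Section 7 lists what remains open. The Clebsch--Gordan coefficients used in section 5 are derived in the appendix.

\section{Solvability Criterion}

Normalize the invariant form $(\ ,\ )$ so that long roots have square length $2$, and set
\[
\ip{\ }{\ }=\kappa^{-1}(\ ,\ ).
\]
Let $Q$ be the root lattice. Let $X_n$ be the complement of the diagonals in $\C^n$ and put $\Delta=\prod_{i<j}(z_i-z_j)$. The pure braid group $PB_n=\pi_1(X_n)$ acts on the solutions of (\ref{KZ}). If all $V_i$ are equal, the braid group $B_n$ acts, with generators $\sigma_i$.

Let $A$ be an abelian scheme over a nonempty Zariski open subset $U\subset X_n$. Near a point of $U$, the periods of algebraic de Rham classes of $A$ generate a differential field $K_A$ over $\C(z_1,\dots,z_n)$.

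\begin{definition}
A solution is \emph{given by periods} if, near some point, its components are algebraic over some $K_A$. It is \emph{given by abelian integrals} if they lie in the last term of a tower
\[
K_A=K_0\subset K_1\subset\dots\subset K_l,\qquad K_i=K_{i-1}(f_i),
\]
of fields of meromorphic germs, where for each $i$ one of the following holds: $f_i$ is algebraic over $K_{i-1}$; $df_i$ has coefficients in $K_{i-1}$; $df_i/f_i$ has coefficients in $K_{i-1}$. The equation is \emph{solvable by abelian integrals} if one such tower contains all its solutions.
\end{definition}

Families of curves are included through their Jacobians, several families through their product, and families over finite covers of $U$ through Weil restriction. Incomplete and iterated integrals arise from the quadratures. Theta constants with rational characteristics and their derivatives are algebraic over the fields $K_A$ (compare \cite{BZ}). In particular the solutions of \cite{S,Na} are given by periods.

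\begin{theo}\label{main}
Let $\g$ be simple and $\kappa\in\C^\times$.
\begin{description}
\item[(1)] Suppose $\ip QQ\subset\Z$. Then (\ref{KZ}) is solvable by abelian integrals for all $V_1,\dots,V_n$. If the lattice $Q$ is even, one can take $A=0$. If it is odd, then $\g=so_{2r+1}$ with $r\geq1$, and hyperelliptic curves suffice.
\item[(2)] Suppose $\ip QQ\not\subset\Z$, and let $V$ be any nontrivial irreducible $\g$-module. There are constants $C>0$ and $0<\vartheta<1$ with the following property. For every $n$, the solutions with values in $(V^{\ot n})^\g$ which are given by abelian integrals span a space of dimension at most
\[
C\vartheta^n\dim (V^{\ot n})^\g .
\]
\end{description}
\end{theo}

Explicitly, case (1) occurs exactly when the following number is an integer:
\[
\begin{array}{c|c|c|c}
A_1& A_r,\ B_r\ (r\ge2),\ D_r,\ E_r& C_r\ (r\ge3),\ F_4& G_2\\ \hline
2/\kappa&1/\kappa&1/(2\kappa)&1/(3\kappa)
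\end{array}
\]
Among all $\g$ and all nonnegative integer levels, only Smirnov's case $\g=sl_2$, $k=0$ satisfies this condition.

\section{Theta Formula}

Let $\g=so_{2r+1}$, $r\ge1$, with short roots $\pm\epsilon_1,\dots,\pm\epsilon_r$ and spin representation $S$. Suppose that
\[
\ell=\ip{\epsilon_a}{\epsilon_a}\quad\text{is an odd integer}.
\]
Thus $\kappa=1/\ell$ for $r\ge2$, and $\kappa=2/\ell$ for $so_3=sl_2$.

Let $n=2g+1$ or $2g+2$, with $g\geq1$. Let $\mathcal H$ be the local system on $X_n$ formed by the first homology of the compact curve $y^2=\prod(x-z_i)$. Consider partitions $\la$ with at most $g$ parts, each at most $r$, and let $\la'$ denote the transpose. Let $\mathcal H_\la$ be the local system attached to $\mathcal H$ by the irreducible $Sp_{2g}$-module of highest weight $\la$, and put
\[
\nu(\la)=\sum_{a=1}^r\Big(g+\frac12-\la'_{r+1-a}\Big)\epsilon_a .
\]

\begin{theo}\label{spin}
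\begin{description}
\item[(1)] Let $n=2g+1$. The highest weights occurring in $S^{\ot n}$ are the $\nu(\la)$. The local system of solutions with values in the singular vectors of weight $\nu(\la)$ is $\Delta^{\ell r/4}\ot\mathcal H_\la$.
\item[(2)] Let $n=2g+2$. The local system of solutions with values in $(S^{\ot n})^\g$ is $\Delta^{\ell r/4}\ot\mathcal H_{(r^g)}$.
\end{description}
All these local systems are irreducible.
\end{theo}

The case $r=1$, $\ell=\pm1$ is contained in \cite{BFM,BMV}. For $r=\ell=1$ and $n=2g+2$, Smirnov's solution $F_{\rm Sm}$ has the components
\[
f_\Lambda=\zeta_\Lambda(\det A)^{-3}\Delta^{-3/4}\,\theta[e_\Lambda](0)^4\det\big(\partial_i\partial_j\log\theta[e_\Lambda](0)\big)_{1\le i,j\le g}
\]
in the notation of \cite{Na}.

\begin{cor}\label{theta}
Let $\ell=1$ and $n=2g+2$. There is a matrix $G(z)$ of regular functions on $X_n$ such that
\[
G(z)\,F_1\ot\cdots\ot F_r
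\]
is a solution in $(S^{\ot n})^\g$ for any level zero singlet solutions $F_1,\dots,F_r$ of $sl_2$. The branches of $G(z)F_{\rm Sm}^{\ot r}$ span all solutions in $(S^{\ot n})^\g$.
\end{cor}

\noindent{\bf Remark.} For $sl_N$ and $1/\kappa\in\Z$ the monodromy is scalar \cite{BFM}, and a similar statement is expected there for other types. Theorem~\ref{spin} shows that in type $B_r$, $r\ge2$, such a statement requires $1/\kappa$ to be even.

\section{Level Zero}

Let $\g=sl_N$, $V=\C^N$, $n=Nm$ and $\kappa=N$. Let $M$ be the space of solutions in $(V^{\ot n})^\g$. Let $M_0\subset M$ be the span of the determinant solutions of \cite[Theorem 1]{Na}. It is shown in \cite{Na} that $\dim M_0\le\binom{Nm-2}{m-1}$, and that this is less than $\dim M$ if $N\ge3$ and $m\ge2$.

\begin{theo}\label{slN}
Let $N\ge3$ and $m\ge2$.
\begin{description}
\item[(1)] A solution in $M$ is given by periods if and only if it lies in $M_0$. The space $M_0$ is the unique irreducible $B_n$-submodule of $M$.
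\item[(2)] If $N\notin\{3,4,6\}$, or if $m\ge2N-2$, the equation is not solvable by abelian integrals.
\end{description}
\end{theo}

\begin{theo}\label{sp}
Let $\g=sp_{2r}$, $r\ge2$, $V=\C^{2r}$ and $n\ge6$. No nonzero level zero solution with values in $(V^{\ot n})^\g$ is given by abelian integrals.
\end{theo}

\section{Proof of the Theta Formula}

\subsection{Reduction to $R$-matrices}

We deform the form to $s\ip{\ }{\ }$, with a complex parameter $s$, and write
\[
q^x=e^{\pi i sx},\qquad \{x\}=q^x-q^{-x},\qquad q_\gamma=q^{\ip\gamma\gamma/2}.
\]
Consider Lusztig's integral forms of the modules $V_i$ over the corresponding quantum group. The $R$-matrix is the product of $q^{\ip{\rm wt}{\rm wt}}$ and of one factor
\begin{equation}\label{Theta}
\Theta_\gamma=\sum_{k\ge0}q_\gamma^{k(k-1)/2}(q_\gamma-q_\gamma^{-1})^k[k]_\gamma!\;E_\gamma^{(k)}\ot F_\gamma^{(k)}
\end{equation}
for each positive root $\gamma$ (see \cite[Chapter 8]{J}, where the inverse is used). Its entries are entire in $s$.

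By the Drinfeld--Kohno theorem \cite{Dr,EFK}, for generic $s$ the KZ monodromy and the $R$-matrix representation are equivalent on each space of singular vectors, hence on each weight space. On both sides the traces are entire in $s$. This proves

\begin{lem}\label{DK}
On each such space, the KZ monodromy at $s=1$ has the same composition factors as the specialization at $s=1$ of any invariant lattice in the $R$-matrix representation.
\end{lem}

Two standard properties of $R$-matrices therefore hold for the composition factors of the KZ monodromy, compatibly with the action of $\g$.
\begin{itemize}
\item The restriction of $V^{\ot(k+l)}$ to $PB_k\times PB_l$ is $V^{\ot k}\boxtimes V^{\ot l}$.
\item Let $c:PB_n\to PB_{k_1+\dots+k_n}$ be the cabling map, which replaces the $i$-th strand by $k_i$ parallel strands. The pullback by $c$ of $V^{\ot(k_1+\dots+k_n)}$ is the representation attached to the $n$ modules $V^{\ot k_i}$.
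\end{itemize}

We shall also use the equivalence between local systems on $X_n$ and algebraic connections with regular singularities \cite{D1}.

\subsection{Proof of Theorem \ref{spin} and Corollary \ref{theta}}

Write $S=(\C^2)^{\ot r}$, where the $a$-th factor has basis $v_\pm$ of weights $\pm\epsilon_a/2$. Let $X_a^\pm$ be the raising and lowering matrices in the $a$-th factor. The Chevalley generators act by $E_i=X_i^+X_{i+1}^-$, $F_i=X_i^-X_{i+1}^+$ for $i<r$, and $E_r=X_r^+$, $F_r=X_r^-$.

Put $s=1$. Then $q_\gamma=-1$ for long roots, so their factors (\ref{Theta}) equal $1$. For short roots $q_\gamma=\omega:=e^{\pi i\ell/2}$, and $\omega^2=-1$.

The root vectors are conjugates of the $E_i,F_i$ by products of Lusztig's operators $\mathcal T_j$. On a two-dimensional $\al_j$-string, $\mathcal T_j$ is antidiagonal with entries $1$ and $-q_{\al_j}^{\pm1}$. On a trivial string it is the identity. Hence for $j<r$ it is the transposition of the factors $j$ and $j+1$, while $\mathcal T_r$ acts by a monomial matrix in the last factor. It follows that $E_{\epsilon_a}=c_aX_a^+$ and $F_{\epsilon_a}=c_a^{-1}X_a^-$ for some constants $c_a$. Thus
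\[
\Theta_{\epsilon_a}=1+(\omega-\omega^{-1})X_a^+\ot X_a^- .
\]
The operator $q^{\ip{\rm wt}{\rm wt}}$ is also a product over $a$. So the braiding on $S\ot S$ is the $r$-th tensor power of one braiding on $\C^2\ot\C^2$.

Divided by $e^{\pi i\ell/4}$, this braiding is the identity on $v_+\ot v_+$ and $v_-\ot v_-$. On the two other basis vectors it is
\[
\begin{pmatrix}0&\omega^{-1}\\ \omega^{-1}&2\end{pmatrix}.
\]
This block has determinant $1$. The representation on $(\C^2)^{\ot n}$ is therefore the exterior algebra $\bigwedge\mathcal U$, where $\mathcal U$ is the weight space with one $v_-$. After a diagonal conjugation, $\mathcal U$ is the unreduced Burau representation at $-1$. Its composition factors are $\mathcal H$ and $n-2g$ trivial representations.

Let $y_j^{\pm1}$ be the eigenvalues of a braid $b$ on $\mathcal H$, and let $x=(x_1,\dots,x_r)$ lie in the maximal torus. Up to the character of $\Delta^{\ell r/4}$, the trace of $bx$ on $S^{\ot n}$ is
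\[
\chi_S(x)^{n-2g}\prod_{a=1}^r\prod_{j=1}^g(x_a+x_a^{-1}+y_j+y_j^{-1}),\qquad \chi_S(x)=\prod_a(x_a^{1/2}+x_a^{-1/2}).
\]
By the symplectic dual Cauchy identity \cite{H}, the double product is $\sum_\la sp_\la(y)\,sp_{\tilde\la}(x)$, where $\tilde\la=(g-\la'_r,\dots,g-\la_1')$. By Weyl's formula, $\chi_S\,sp_{\tilde\la}$ is the irreducible $so_{2r+1}$-character of highest weight $\nu(\la)$.

This gives (1) at the level of characters. It also gives (2), because $S\ot V_{\nu(\la)}$ has an invariant only for $\la=(r^g)$, and then exactly one. The monodromy of $\mathcal H$ is Zariski dense in $Sp_{2g}$ \cite{AC}. So each $\mathcal H_\la$ is irreducible, and equality of characters gives an isomorphism. This proves Theorem~\ref{spin}.

For the corollary, take the Cartan projection $\mathcal H_{(1^g)}^{\ot r}\to\mathcal H_{(r^g)}$. By the theorem it is a map between KZ local systems, so it is given by a regular matrix $G(z)$. The Cartan projection of $v^{\ot r}$ is nonzero for $v\ne0$, and the target is irreducible. $\Box$

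\subsection{Proof of (1) of Theorem \ref{main}}

By variation of constants it suffices to solve the connections attached to the composition factors. Factors of rank one are solved by exponentials of quadratures.

If $Q$ is even, then $q_\gamma=\pm1$ at $s=1$ for all $\gamma$. All factors (\ref{Theta}) equal $1$, so pure braids act diagonally. Hence all composition factors have rank one.

Suppose that $Q$ is odd. If there were short roots $\gamma,\gamma'$ at the angle $2\pi/3$, then $\ip\gamma\gamma=-2\ip\gamma{\gamma'}$ would be even, and so would be the lattice. Hence $\g=so_{2r+1}$ and $\ell$ is odd. We may assume the $V_i$ irreducible. Then $V_i\subset S^{\ot k_i}$ for some $k_i\geq1$. By cabling, every composition factor occurs in $(\bigwedge c^*\mathcal U)^{\ot r}$, up to a character.

To describe $c^*\mathcal U$, cut the hyperelliptic curve along the preimages of the $n$ circles which surround the cables. A cabled braid moves the inner pieces rigidly. On the outer piece it acts as the original braid acts on the curve $y^2=\prod(x-z_i)^{k_i}$. By the Mayer--Vietoris sequence, the factors of $c^*\mathcal U$ are characters and, up to sign, factors of the first homology of this curve. So every composition factor is solved by polynomials in hyperelliptic periods, multiplied by a solution of rank one. $\Box$

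\section{Proof of (2) of Theorem \ref{main}}

\subsection{A Necessary Condition}

For a finite dimensional $PB_n$-module $W$, consider the Zariski closure of $PB_n$ in $GL(W^{ss})$, where $W^{ss}$ is the semisimplification. Let $\fa(W)$ be the derived algebra of its Lie algebra.

Let $T_J$ be the full twist of the strands in an interval $J$. A \emph{multitwist} is a product $\prod T_J^{a_J}$, $a_J\in\Z$, over intervals which are pairwise nested or disjoint. We consider the condition
\begin{description}
\item[(A)] For every multitwist $\gamma$ there is $k\ge1$ such that $(\Ad\gamma^k-1)^3=0$ on $\fa(W)$.
\end{description}
It holds for $W$ if and only if it holds for all composition factors of $W$. It is not affected by twisting with a character.

Cabling maps and inclusions of consecutive strands send multitwists to multitwists. For such a map $c$, the algebra $\fa(c^*W)$ is an equivariant subquotient of $\fa(W)$. Hence (A) is inherited by $c^*W$.

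\begin{prop}\label{galois}
Let $F$ be a solution given by abelian integrals, with abelian scheme $A$ over $U$. Put $H=H^1(A_z,\C)$, and let $W$ be the $PB_n$-module generated by $F$.
\begin{description}
\item[(1)] For each composition factor $D$ of $W$, the $\pi_1(U)$-module $\fa(D)$ is a subquotient of $\End H$.
\item[(2)] $W$ satisfies (A).
\item[(3)] If $F$ is given by periods, then $W$ is semisimple.
\end{description}
\end{prop}

\noindent{\it Proof.} Let $M$ be the space of all solutions. Let $G$ be the Zariski closure of $\pi_1(U)$ in $GL(M)\times GL(H)$, and $G'$ the kernel of $G\to GL(H)$. Both connections have regular singularities. So $G$ is their joint differential Galois group over $\C(z)$, and $G'$ is the Galois group of (\ref{KZ}) over $K_A$ \cite{D1,Ko}.

Let $G_i\subset G'$ be the Galois group of (\ref{KZ}) over $K_i$. After an algebraic step, $G_i$ has finite index in $G_{i-1}$. The two other kinds of step are Picard--Vessiot extensions with commutative group, so that $G_i\supset[G_{i-1},G_{i-1}]$. Hence $G_l$ contains the last term $G''$ of the derived series of the identity component $(G')^0$.

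The group $G''$ fixes $F$. It is normal in $G$, so it acts trivially on $W$. Thus the image of $(G')^0$ in $GL(D)$ is a connected solvable normal subgroup of a reductive group, and its Lie algebra is central. It follows that $\fa(D)$ is a quotient of ${\rm Lie}\,G/{\rm Lie}\,G'\subset\End H$. This proves (1).

For (2), let first $\gamma=\prod T_J^{a_J}$ with all $a_J>0$. Consider the curve in $\C^n$ given by
\[
z_{i+1}-z_i=c_it^{b_i},\qquad b_i=\sum_{J\ni i,\,i+1}a_J ,
\]
where the constants $z_1$ and $c_i$ are generic and each $c_i$ is close to $1$. This curve meets $U$, and a small loop around $t=0$ represents a conjugate of $\gamma$. By the monodromy theorem for abelian varieties \cite{Gr}, a power $T$ of this loop satisfies $(T-1)^2=0$ on $H$. Then $(\Ad T-1)^3=0$ on $\End H$, hence on $\fa(D)$.

Each $T_J$ is a quotient of two commuting positive multitwists, so $\Ad T_J$ is quasi-unipotent on $\fa(D)$. Let $N_J$ be the logarithm of the unipotent part of $T_J$. We have $(\sum a_J\ad N_J)^3=0$ for all positive $a_J$, hence for all $a_J$. This proves (2).

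If $F$ is given by periods, then $(G')^0$ fixes $F$ and acts trivially on $W$. The group $G/(G')^0$ is reductive, because $H$ is semisimple \cite{D2}. This proves (3). $\Box$

\subsection{Some Notations}

Let $\kappa$ be rational. Let $\al,\beta$ be simple roots, possibly equal, and let $\mu_1,\dots,\mu_n$ be dominant weights. Put
\[
x_i=\ip{\mu_i}\al\quad(i=1,2),\qquad x_i=\ip{\mu_i}\beta\quad(i\ge3).
\]
If $\al=\beta$, put $m_i=(\mu_i,\al^\vee)$ and $\zeta=q_\al^2$, and let $e$ be the order of $\zeta$ at $s=1$. We consider three cases.
\begin{description}
\item[(I)] $\al=\beta$, $e\ge3$, $n=4$, all $m_i>0$, and $(m_i)\equiv(-2,2,-1,1)\bmod e$.
\item[(II)] $\al=\beta$, $e\ge4$, $n=6$, all $m_i>0$, and $(m_i)\equiv(-2,2,-2,2,-2,2)\bmod e$.
\item[(III)] $\al\ne\beta$ and $n=6$. The weights $\mu_1,\mu_2$ are orthogonal to $\beta$, and $\mu_3,\dots,\mu_6$ are orthogonal to $\al$. The numbers $\ip\al\beta$ and $x_i$ lie in $\frac12+\Z$.
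\end{description}
In all cases
\begin{equation}\label{res}
x_i\notin\Z\ \text{ for all }i,\qquad x_i+x_{i+1}\in\Z\ \text{ for }i\ne2 .
\end{equation}

For generic $s$, let $W_s$ be the space of singular vectors of weight $\sum\mu_i-\al-\beta$ in the quantum module $V_{\mu_1}\ot\cdots\ot V_{\mu_n}$. Let $W$ be the specialization at $s=1$ of an invariant lattice in $W_s$.

Twist by a character so that $T_i=\sigma_i^2$ is $1$ on the top component of $V_{\mu_i}\ot V_{\mu_{i+1}}$. On the component of highest weight $\mu_i+\mu_{i+1}-\delta$ it then acts by
\[
q^{-2\ip{\mu_i+\mu_{i+1}+\rho}{\delta}+\ip\delta\delta}.
\]
In cases (I) and (II) only $\delta=0,\al,2\al$ can contribute to $W_s$. The eigenvalues are $1,\zeta^{-m},\zeta^{2-2m}$, where $m=m_i+m_{i+1}$. In case (III) there is one nonzero $\delta$ for each $i$: it is $\al$ for $i=1$, $\al+\beta$ for $i=2$, and $\beta$ for $i\ge3$.

For $i\ne2$ let $\Pi_i$ be the projector onto the component $\delta=\al$ if $i=1$, and $\delta=\beta$ if $i\ge3$. The eigenvalue of $T_i$ on it is $\eta_i=q^{-2(x_i+x_{i+1})}$. Let $\Pi$ be the projector onto the component $\delta=\al+\beta$ for $i=2$, and let $\eta$ be the eigenvalue of $T_2$ on it. Define operators on $W$ by
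\[
N_i=\lim_{s\to1}(\eta_i-1)\Pi_i\quad(i\ne2),\qquad P=\lim_{s\to1}(\eta-1)\Pi .
\]

\begin{lem}\label{jordan}
These limits exist. We have $N_i^2=0$, and $1+N_i$ is the unipotent part of $T_i$. In case (I), $P^2=0$ and $1+P$ is the unipotent part of $T_2$. In cases (II) and (III), $1+P$ is the semisimple part of $T_2$, and $\eta\ne1$ at $s=1$.
\end{lem}

\noindent{\it Proof.} The operator $T_i-1$ is the sum of at most two terms of the form $(\text{eigenvalue}-1)\times\text{projector}$. In case (III) there is one term, and $\eta_i\to1$, $\eta\to-1$.

In cases (I) and (II), the pair of eigenvalues $(\zeta^{-m},\zeta^{2-2m})$ tends to $(1,\zeta^2)$ if $m\equiv0$, and to $(\zeta^{-1},1)$ if $m\equiv1$. The second possibility occurs only for $i=2$ in case (I). Since $e\ge3$, exactly one member of the pair tends to $1$. The projector for the other member is a polynomial in $T_i$ with coefficients regular at $s=1$. Hence both terms have limits. One limit has square zero, the other is a multiple of a projector, and their product is zero. $\Box$

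\subsection{Fundamental Relations}

\begin{lem}\label{rel}
The following relations hold, whenever the indices make sense.
\begin{description}
\item[(1)] $N_1$ commutes with $N_3,N_4,N_5$, and $N_3$ commutes with $N_5$. Moreover $N_1N_3N_5=0$, and $PN_j=N_jP=0$ for $j=4,5$. The rank of $P$ is at most one.
\item[(2)] $N_1N_jN_{j+1}N_j=\tau_jN_1N_j$ with $\tau_j\ne0$, for $j=3,4$.
\item[(3)] $\tau=\tr(PN_1N_3)\ne0$.
\end{description}
\end{lem}

\noindent{\it Proof.} Projectors on disjoint pairs of strands commute. The products $\Pi_1\Pi_3\Pi_5$ and $\Pi\,\Pi_j$, $j=4,5$, would require three lowering operators, so they vanish. The projectors $\Pi$ and $\Pi_1\Pi_j$, $j\ge3$, use both available lowering operators, so they have rank one. This proves (1).

The traces of products of these rank one projectors are computed in the appendix:
\begin{align}
\tr(\Pi_1\Pi_j\Pi_{j+1})&=\frac{\{x_j\}\{x_{j+2}\}}{\{x_j+x_{j+1}\}\{x_{j+1}+x_{j+2}\}},\label{tr1}\\
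\tr(\Pi\,\Pi_1\Pi_3)&=q^{x_2-x_3}\frac{\{x_1\}\{x_4\}}{\{x_1+x_2\}\{x_3+x_4\}}\;p.\label{tr2}
\end{align}
Here $[k]$ denotes the $q_\al$-number, $c=-\ip\al\beta$, and
\begin{equation}\label{p}
p=\begin{cases}
q_\al^{m_3-m_2}\dfrac{[2][m_2-1][m_3-1]}{[m_2+m_3-1][m_2+m_3-2]}&\text{in cases (I), (II)},\\[3mm]
q^{x_3-x_2}\dfrac{\{c\}}{\{x_2+x_3+c\}}&\text{in case (III)}.
\end{cases}
\end{equation}

Since $\Pi_1\Pi_j$ has rank one and $\Pi_1$ commutes with $\Pi_{j+1}$, the operator $\Pi_1\Pi_j\Pi_{j+1}\Pi_j$ is $\Pi_1\Pi_j$ times the scalar (\ref{tr1}). The factor
\[
\eta_i-1=-q^{-x_i-x_{i+1}}\{x_i+x_{i+1}\}
\]
cancels the corresponding denominator in (\ref{tr1}) and (\ref{tr2}). By (\ref{res}), no $\{x_i\}$ vanishes at $s=1$. This proves (2).

For (3) it remains to see that $(\eta-1)p$ has a nonzero limit. In cases (II) and (III), $\eta-1$ and all factors of $p$ are nonzero at $s=1$. In case (I) the only vanishing factors are $\eta-1=\zeta^{-2(m_2+m_3-1)}-1$ and the denominator $[m_2+m_3-1]$. Both have simple zeros. $\Box$

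\subsection{Failure of Condition (A)}

\begin{prop}\label{fail}
In each of the cases (I), (II), (III), the module $W$ does not satisfy (A).
\end{prop}

\noindent{\it Proof.} Let $G$ be the Zariski closure of $PB_n$ in $GL(W)$ and $\mathfrak l$ its Lie algebra. By Lemma~\ref{jordan}, $N_i\in\mathfrak l$ and $1+P\in G$. Suppose that (A) holds, and apply it to $T_1^aT_3^b$ for all $a,b$. We find that for every $X\in[\mathfrak l,\mathfrak l]$ the operator
\[
Z=(\ad N_1)^2(\ad N_3)X=-2N_1[N_3,X]N_1
\]
acts by zero on $W^{ss}$. So $\tr(ZY)=0$ for every $Y$ in the algebra generated by $G$.

In case (I) we have $P\in\mathfrak l$. Take $X=[N_3,P]$. Then $Z=4N_1N_3PN_3N_1$. Since $P$ has rank one, $\tr(ZP)=4\tau^2\ne0$, a contradiction.

In cases (II) and (III) we have $(1+P)^{-1}=1-\eta^{-1}P$. Hence $\mathfrak l$ contains
\[
X_0=\Ad(1+P)N_3-N_3=PN_3-\eta^{-1}N_3P-\eta^{-1}PN_3P .
\]
By Lemma~\ref{rel}(1),
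\[
X=[N_5,[N_4,X_0]]=PN_3N_4N_5-\eta^{-1}N_5N_4N_3P .
\]
Two of the four terms of $Z$ contain $N_1N_3N_5=0$. There remains
\[
Z=-2\big(N_1N_3PN_3N_4N_5N_1+\eta^{-1}N_1N_5N_4N_3PN_3N_1\big).
\]
Now $PN_1N_5=0$ and $PN_1N_3P=\tau P$. Using Lemma~\ref{rel}(2) twice, we get
\[
\tr(PZN_4N_3)=-2\tau\,\tr(PN_1N_3N_4N_5N_4N_3)=-2\tau^2\tau_3\tau_4\ne0 .
\]
This is again a contradiction. $\Box$

\subsection{End of the Proof}

Suppose $\ip QQ\not\subset\Z$. We first find dominant weights $\mu_i\in Q$ for which (A) fails. Let $K$ be a large multiple of the index of $Q$ in the weight lattice.

{\it Suppose $\kappa$ is irrational.} Take a simple root $\al$ and $n=3$, with $\mu_i=K\rho$. Put $x=\ip{K\rho}\al$, and let $W$ be the space of singular vectors of weight $3K\rho-\al$. At $s=1$ we have $T_i=1+(\eta-1)\Pi_i$ for $i=1,2$, where $\Pi_i$ is a projector of rank one and $\eta=q^{-4x}$ is not a root of unity. So $\Pi_1$ and $\Pi_2$ lie in the Lie algebra of the Zariski closure.

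The commutator $[\Pi_1,\Pi_2]$ is a sum of eigenvectors of $\Ad T_1$ with eigenvalues $\eta^{\pm1}$. Condition (A) would force it to vanish on $W^{ss}$. Then $t=\tr(\Pi_1\Pi_2)$ would satisfy $t^2=t$. But the computation of (\ref{tr1}) gives $t=(q^x+q^{-x})^{-2}$, which is neither $0$ nor $1$.

{\it Suppose $\kappa$ is rational and $\ip\al\al\notin\Z$ for a simple root $\al$.} Then $e\ge3$. The weights $\mu=\pm\al+Ke\rho$ have $(\mu,\al^\vee)\equiv\pm2\bmod e$. They realize case (II) if $e\ge4$, and case (I) if $e=3$.

{\it Suppose all simple roots have integral square length.} Then $\ip\al\beta\notin\Z$ for two distinct simple roots. The equalities
\[
2\ip\al\beta=(\beta,\al^\vee)\ip\al\al=(\al,\beta^\vee)\ip\beta\beta
\]
show that $2\ip\al\beta$, both Cartan integers and both square lengths are odd. The weight $\mu=2\al-(\al,\beta^\vee)\beta$ is orthogonal to $\beta$, and $(\mu,\al^\vee)$ equals $1$ or $3$. Add to it $K$ times the sum of the fundamental weights of the other simple roots. The result is dominant and lies in $Q$. Exchanging $\al$ and $\beta$, we realize case (III).

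Every irreducible module with highest weight in $Q$ occurs in a tensor power of $V$. By Lemma~\ref{DK} and cabling, there is $k$ such that the $PB_k$-module $V^{\ot k}$ does not satisfy (A). Put $d=\dim V$. Let $a<d^k$ be the total dimension of the composition factors of $V^{\ot k}$ which satisfy (A).

Write $n=bk+c$ with $0\le c<k$. If a composition factor of $V^{\ot n}$ satisfies (A), then the factors of its restriction to $(PB_k)^b$ are exterior tensor products of factors satisfying (A). By Proposition~\ref{galois}, the solutions given by abelian integrals therefore span a space of dimension at most $a^bd^c$.

On the other hand $\dim(V^{\ot n})^\g\ge c_0\,d^n\,n^{-\dim\g/2}$, with a constant $c_0>0$, whenever this space is nonzero \cite{Bi}. The theorem follows with any $\vartheta$ such that $a^{1/k}/d<\vartheta<1$. $\Box$

\section{Proof of the Results at Level Zero}

\subsection{Lowest Exponents}

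Let $\kappa>0$ and consider solutions in $(V^{\ot n})^\g$. Put $z_1=0$, $u_j=z_j/z_{j+1}$ for $2\le j<n$, and $u_n=z_n$. The equation becomes
\[
u_j\frac{\partial F}{\partial u_j}=(C_j+O(u_j))F,\qquad C_j=\kappa^{-1}\sum_{a<b\le j}\Omega_{ab}.
\]
The $C_j$ commute and are semisimple, with real eigenvalues. Every solution is a convergent series in monomials $u^d$, $d=(d_2,\dots,d_n)$, multiplied by polynomials in the $\log u_j$. We put $d_1=0$.

\begin{lem}\label{convex}
Let $W\ne0$ be a $B_n$-stable space of solutions. Suppose that all exponents of its elements along $z_1=z_2$ are at least $-b$. Then some exponent $d$ occurring in $W$ is a joint eigenvalue of the $C_j$ and satisfies
\[
2d_j-d_{j-1}-d_{j+1}\le b\qquad(2\le j<n).
\]
\end{lem}

\noindent{\it Proof.} Take $d$ minimal, for the componentwise order, among the exponents occurring in $W$. By minimality it is a joint eigenvalue.

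Fix $j$ and put $x=u_j$. Forget the $j$-th component of all exponents, and choose a minimal one $d'\le(d_i)_{i\ne j}$. Take the coefficients of $\prod_{i\ne j}u_i^{d'_i}$ in the elements of $W$. By minimality they contain no $\log u_i$ with $i\ne j$. They form a nonzero space $W'$ of solutions of
\[
\frac{d\Phi}{dx}=\Big(\frac{C_j}{x}+\frac{\kappa^{-1}\Omega_{j,j+1}}{x-1}\Big)\Phi .
\]
The space $W'$ is stable under monodromy. It is also stable under $\sigma_j$, which sends $\Phi(x)$ to $x^{d'_{j-1}+d'_{j+1}}\Phi(1/x)$ with two tensor factors exchanged.

Let $f$ be the least exponent of $W'$ at $x=0$. By the symmetry $\sigma_j$, its exponents at $\infty$ are at least $f-d'_{j-1}-d'_{j+1}$. Its exponents at $x=1$ are at least $-b$, by the hypothesis and the $B_n$-stability of $W$.

The exterior product of a basis of $W'$ is a polynomial vector multiplied by powers of $x$ and $x-1$. So the sum of its orders at $0$, $1$ and $\infty$ is at most zero. Hence
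\[
2f-d'_{j-1}-d'_{j+1}\le b .
\]
Finally, $d'$ together with $f$ forms an exponent occurring in $W$. The minimality of $d$ gives $d_j\le f$, and the inequality follows. $\Box$

\subsection{Proof of (1) of Theorem \ref{slN}}

After multiplying the solutions by a power of $\Delta$, we may assume that $\Omega$ is the permutation. Then $M$ is a module over the Hecke algebra, and $\sigma_i$ has eigenvalues $e^{\pi i/N}$ and $-e^{-\pi i/N}$. The joint eigenvalues of the $C_j$ correspond to the standard tableaux with $N$ rows and $m$ columns:
\[
Nd_j=a_1+\dots+a_j ,
\]
where $a_i$ is the content of the box containing $i$.

Let $W\ne0$ be a $B_n$-submodule of $M$. Lemma~\ref{convex} applies with $b=1/N$. It gives a tableau with $a_j-a_{j+1}\le1$ for all $j$.

This tableau is filled column by column. Otherwise the box $(1,c+1)$ is filled at a time when column $c$ has only $i<N$ boxes. From then on, until the box $(i+1,c)$ is filled, all new boxes have content at least $c+1-i$. The content then drops to $c-1-i$, which is impossible.

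Let $L_j=T_{\{1,\dots,j\}}T_{\{1,\dots,j-1\}}^{-1}$ be the Jucys--Murphy elements. We have shown that $W$ meets their generalized eigenspace $M^\circ$ with eigenvalues $e^{2\pi ia_j/N}$, where $(a_j)$ belongs to the column tableau. We now count dimensions, as in the ladder argument of modular representation theory.

Suppose the first $c-1$ columns are full and column $c<m$ has $i$ boxes, $1\le i\le N-1$. The two addable boxes have congruent contents modulo $N$ only if $i=N-1$. Hence a tableau with the same contents modulo $N$ as the column tableau differs from it only by exchanging some of the pairs $(cN,cN+1)$, $1\le c<m$. Thus $\dim M^\circ=2^{m-1}$.

For $j=cN$, the elements $L_j$ and $L_{j+1}=\sigma_jL_j\sigma_j$ have the same eigenvalue on $M^\circ$. Their symmetric functions commute with $\sigma_j$, so $\sigma_j$ preserves $M^\circ$. The algebra generated by $\sigma_j$ and $L_j$ has no one-dimensional module with $L_j=L_{j+1}$, because the squares of the eigenvalues of $\sigma_j$ differ from $1$. These $m-1$ algebras commute with each other. So the nonzero space $W\cap M^\circ$ has dimension at least $2^{m-1}$, and $W\supset M^\circ$.

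Therefore $M$ has a unique irreducible submodule. (This can also be deduced from the identification of $M$ with a dual Specht module \cite{GGOR}.) Since $PB_n$ is normal of finite index in $B_n$, this submodule is the whole $PB_n$-socle of $M$. By Proposition~\ref{galois}(3), it contains every solution given by periods.

The space $M_0$ consists of solutions given by periods. It is $B_n$-stable, because the formula of \cite{Na} is equivariant under permutations up to a constant. It remains to see that $M_0\ne0$.

The forms $\zeta_j^\Lambda$ of \cite[Theorem 2]{Na}, $1\le j\le(N-1)m-1$, are of the second kind. They have the shape $Q_j(x)\,dx/y$ with $\deg Q_j=m+j-1\le Nm-2$. A nonzero exact form $d(h(x)y^{N-1})$ has the same shape with a polynomial of degree at least $Nm-1$. So the $\zeta_j^\Lambda$ are independent in cohomology, and some determinant of their periods is nonzero. $\Box$

\subsection{Proof of (2) of Theorem \ref{slN}}

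Let first $m\ge2N-2$. Take the first simple root $\al$, so that $e=N$. Let $V_{\mu_i}$ be the symmetric powers of $V$ of degrees $N-2$, $2$, $N-1$, $1$. This is case (I), and $W$ is a space of singular vectors of shape $(2N-2,2)$. This shape is contained in $(m^N)$. By restriction and cabling, Proposition~\ref{fail} shows that $M$ does not satisfy (A).

Now let $N=5$ or $N\ge7$, and suppose that the equation is solvable with an abelian scheme $A$. The shape $(2^5)$ is contained in $(m^N)$, and transposing a shape amounts to changing the sign of $\Omega$. Hence, up to a character, the restriction of $M$ to $B_{10}$ has as a composition factor the Jones representation $D$ of shape $(5,5)$ at the root of unity $e^{-2\pi i/N}$.

The restriction of $D$ to $B_5\times B_5$ contains $E\boxtimes E$, where $E$ is the Jones representation of shape $(4,1)$. By \cite[Theorem 0.1]{FLW}, the closures of the braid groups in $D$ and $E$ contain $SU(D)$ and $SU(E)$. So $sl(E)\boxtimes sl(E)$ is an irreducible constituent of $\fa(M)$ under $PB_5\times PB_5$. It stays irreducible on subgroups of finite index.

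Up to a character, $E$ is an eigenspace in the first cohomology of the curve $y^N=\prod_{i=1}^5(x-z_i)$. Suppose that each Galois conjugate of $E$ had a single Hodge type. Then the monodromy of their sum would be unitary and would preserve a lattice, so it would be finite. Hence some conjugate $E'$ has two Hodge types. Define the length of a Hodge filtration to be the difference of its extreme indices. Then $sl(E')\boxtimes sl(E')$ underlies a variation of Hodge structure of length $4$.

On the other hand, let the two groups of five points shrink at the same rate to two generic points, the other coordinates being fixed and generic. Consider the limit of $\End H$ along this boundary divisor. By Schmid's theorem \cite{Sc}, its weight-graded pieces are polarizable variations of Hodge structure of length at most $2$, on a finite cover of an open subset of the divisor. By Proposition~\ref{galois}(1), $sl(E)\boxtimes sl(E)$ is one of their constituents. Since $H$ is defined over $\mathbb Q$, so is $sl(E')\boxtimes sl(E')$.

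An irreducible constituent of a polarizable variation carries a complex variation which is unique up to shift, and whose length is at most that of the whole \cite[1.13]{D2}. This is a contradiction. $\Box$

\subsection{Proof of Theorem \ref{sp}}

We may assume $n$ even. Put $\kappa'=2r+2$, $q=e^{\pi i/\kappa'}$ and $\xi=q-q^{-1}$. The eigenvalues of $\Omega/\kappa$ on $S^2V$, on the primitive part of $\bigwedge^2V$, and on the invariant line are
\[
1/\kappa',\qquad-1/\kappa',\qquad 1/\kappa'-1 .
\]
Define $\se_i$ by $\sigma_i-\sigma_i^{-1}=\xi(1-\se_i)$. For generic $s$ the monodromy satisfies the Birman--Murakami--Wenzl relations \cite{W}. By continuity they hold at level zero, where they read, for $|i-j|=1$,
\begin{gather*}
\se_i^2=0,\qquad\sigma_i\se_i=q\se_i,\qquad\se_i\se_j\se_i=\se_i,\qquad\se_i\sigma_j^{\pm1}\se_i=q^{\mp1}\se_i,\\
\sigma_i\sigma_j\se_i=\se_j\se_i,\qquad\se_i\sigma_j\sigma_i=\se_i\se_j .
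\end{gather*}
Since $(\sigma_i-q)(\sigma_i+q^{-1})=-\xi q\,\se_i$, the logarithm of the unipotent part of $\sigma_i^2$ is a nonzero multiple of $\se_i$.

Suppose that a nonzero solution is given by abelian integrals. The same is then true of its translates under $B_n$. Let $W$ be an irreducible $B_n$-submodule of their span. As a $PB_n$-module it is semisimple and satisfies (A). We show that $\se_1\se_3$ is both zero and nonzero on $W$.

\medskip\noindent{\it Step 1: $\se_1\se_3=0$ on $W$.} The nilpotent element $X=\sigma_2^2\se_3\sigma_2^{-2}$ lies in $\fa(W)$. Substitute
\[
\sigma_2^{\pm2}=1\pm\xi\sigma_2^{\pm1}\mp\xi q^{\pm1}\se_2 ,
\]
and use $\sigma_2\se_3\sigma_2^{-1}=\sigma_3^{-1}\se_2\sigma_3$, $\ \sigma_2\se_3\se_2=\sigma_3^{-1}\se_2$ and $\se_2\se_3\sigma_2^{-1}=\se_2\sigma_3$. We obtain
\[
\se_1X\se_1=\xi^2Y\se_1,\qquad Y=q\sigma_3+q^{-1}\sigma_3^{-1}-2-2\se_3 .
\]
Condition (A) for $T_1^aT_4^b$ gives $\se_1[\se_4,X]\se_1=0$, that is, $[\se_4,Y]\se_1=0$. Now
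\[
Y\se_3=\xi^2\se_3,\qquad\se_4\sigma_3Y\se_4=-\big(q\xi^2+2q+2q^{-1}\big)\se_4 .
\]
Therefore
\[
\se_4\sigma_3[\se_4,Y]\se_3=(q+q^{-1})(q^2+q^{-2})\,\se_4\se_3 .
\]
The scalar is nonzero because $r\ge2$. Hence $\se_4\se_3\se_1=0$, and multiplication by $\se_3$ gives $\se_3\se_1=0$.

\medskip\noindent{\it Step 2: $\se_1\se_3\ne0$ on $W$.} The coefficient of $(z_1-z_2)^{1/\kappa'-1}$ in a solution $F$ has the form $w\ot\varphi(F)$. Here $w$ is the invariant of $V\ot V$, and $\varphi(F)$ is a solution in the variables $z_3,\dots,z_n$. The map $\varphi$ commutes with the braids on these $n-2$ strands.

The only resonance at $z_1=z_2$ is between the invariant line and $S^2V$. The coefficient of the first logarithmic term is a nonzero multiple of
\[
\sum_a(I_a\ot1)w\ot\sum_{j\ge3}\frac{I^{a}_{(j)}\varphi(F)}{z_2-z_j},
\]
where $\{I_a\}$ and $\{I^a\}$ are dual bases of $\g$, and the subscript $(j)$ indicates the tensor factor. The vectors $(I_a\ot1)w$ form a basis of $S^2V$. So for $n\ge4$ this coefficient vanishes only if $\varphi(F)=0$. Thus $\ker\se_1=\ker\varphi$.

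We claim that $\varphi$ is nonzero on every nonzero $B_n$-submodule, for every even $n\geq4$. Otherwise Lemma~\ref{convex} applies with $b=1/\kappa'$. The joint eigenvalue $d$ corresponds to a sequence of partitions $\emptyset=\la^0,\la^1,\dots,\la^n=\emptyset$ with at most $r$ rows, each obtained from the preceding one by adding or removing a box. We have
\[
2\kappa'd_j=c(\la^j)-jc(\la^1),\qquad c(\la)=\sum_i\la_i(\la_i+2r+2-2i).
\]
Adding a box increases $c$ by at least $3$. If the first removal is made at step $j+1$, then $2d_j-d_{j-1}-d_{j+1}\ge3/\kappa'$. This contradicts the lemma and proves the claim.

Apply the claim to $W$, and then to $\varphi(W)$, which has $n-2\ge4$ points. It gives $\varphi(\se_3W)\ne0$, hence $\se_1\se_3W\ne0$. This contradicts Step 1. $\Box$

\section{Discussion}

We have shown that complete solvability by abelian integrals is governed by the integrality of the root lattice. The only nontrivial solvable family is $so_{2r+1}$, whose first member is Smirnov's case. For the problems of \cite{Na} the answer is mostly negative. The missing solutions for $sl_N$ cannot be written in theta constants, and the vector representation of $sp_{2r}$, $r\geq2$, has no analogue of the determinant solutions.

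Several questions are not settled here.

The matrix $G(z)$ in Corollary~\ref{theta} is shown to exist, and it is unique up to a scalar. We have no closed formula for it when $r\ge2$.

Part (2) of Theorem~\ref{slN} leaves open the finitely many pairs with $N\in\{3,4,6\}$ and $2\le m<2N-2$. Part (1) holds for these pairs too.

For the orthogonal and exceptional algebras at level zero, Theorem~\ref{main} allows an exponentially small subspace of solutions related to curves. We do not know whether this subspace is zero for large $n$, outside the cases isomorphic to type $A$.

Finally, Smirnov's formula is the quasi-classical limit of a formula for form factors. It would be interesting to find a difference analogue of Theorem~\ref{spin}.

\appendix
\section{Appendix}

We derive (\ref{tr1})--(\ref{p}) for generic $s$. Use the coproduct $E\mapsto E\ot K^{1/2}+K^{-1/2}\ot E$, and the same for $F$. Other conventions differ by a diagonal conjugation, which does not change the traces. For this coproduct the tensor product of the Shapovalov forms is contravariant, so all our projectors are orthogonal.

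For rank one projectors onto vectors $w_1,w_2$, the trace of the product is $(w_1,w_2)^2/\big((w_1,w_1)(w_2,w_2)\big)$. Call the \emph{share} of a term in an orthogonal sum the ratio of its square norm to that of the sum. Let $v,v'$ be highest vectors of weights $\mu,\mu'$.

\medskip\noindent{\bf (a)} Let $\gamma$ be a simple root, $a=\ip\mu\gamma$ and $b=\ip{\mu'}\gamma$. The singular vector of weight $\mu+\mu'-\gamma$ is
\[
u=q^{-a/2}\{b\}\,F_\gamma v\ot v'-q^{b/2}\{a\}\,v\ot F_\gamma v' .
\]
The square norms of $F_\gamma v$ and $F_\gamma v'$ are proportional to $\{a\}$ and $\{b\}$. Since $q^{-a}\{b\}+q^b\{a\}=\{a+b\}$, the shares of the two terms are
\[
q^{-a}\{b\}/\{a+b\}\qquad\text{and}\qquad q^b\{a\}/\{a+b\}.
\]

\noindent{\bf (b)} Let $m=(\mu,\al^\vee)$ and $m'=(\mu',\al^\vee)$, and write $F=F_\al$. The singular vector of weight $\mu+\mu'-2\al$ is
\[
Fv\ot Fv'-\frac{q_\al^{(2-m-m')/2}[m']}{[2][m-1]}F^2v\ot v'-\frac{q_\al^{(m+m'-2)/2}[m]}{[2][m'-1]}v\ot F^2v' .
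\]
Its square norm, divided by that of its first term, is
\[
1+\frac{q_\al^{2-m-m'}[m']}{[2][m-1]}+\frac{q_\al^{m+m'-2}[m]}{[2][m'-1]}
=q_\al^{m-m'}\frac{[m+m'-1][m+m'-2]}{[2][m-1][m'-1]} .
\]

\noindent{\bf (c)} Let $\al\ne\beta$, with $\mu$ orthogonal to $\beta$ and $\mu'$ orthogonal to $\al$. Put $a=\ip\mu\al$, $b=\ip{\mu'}\beta$ and $c=-\ip\al\beta$. The singular vector of weight $\mu+\mu'-\al-\beta$ is
\[
F_\al v\ot F_\beta v'-q^{-(b+c)/2}\frac{\{b\}}{\{c\}}F_\beta F_\al v\ot v'-q^{(a+c)/2}\frac{\{a\}}{\{c\}}v\ot F_\al F_\beta v' .
\]
Its square norm, divided by that of its first term, is
\[
1+q^{-b-c}\frac{\{b\}}{\{c\}}+q^{a+c}\frac{\{a\}}{\{c\}}=q^{a-b}\frac{\{a+b+c\}}{\{c\}} .
\]

Thus the share of the first term in (b) or (c) is the number $p$ of (\ref{p}).

The image of $\Pi_1\Pi_j$ is spanned by the tensor product of the vector $u$ at the places $1,2$, the vector $u$ at the places $j,j+1$, and highest vectors elsewhere. The image of $\Pi$ is spanned by the vector of (b) or (c) at the places $2,3$, with highest vectors elsewhere.

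The vectors $u$ at the places $j,j+1$ and $j+1,j+2$ have only one term in common, with the lowering operator at the place $j+1$. The product of the two corresponding shares is (\ref{tr1}). The images of $\Pi_1\Pi_3$ and $\Pi$ have only one term in common, with lowering operators at the places $2$ and $3$. The product of the three corresponding shares is (\ref{tr2}).

\end{document}
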